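\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\bB}{\mathbf B}
\newcommand{\bx}{\mathbf x}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform-in-time convergence of Milstein-type schemes]{Milstein-type schemes without L\'evy area converge uniformly in time for SDEs driven by fractional Brownian motion}
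\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider dissipative, uniformly elliptic equations with multiplicative noise, driven by a multidimensional fractional Brownian motion with Hurst parameter $H>1/4$. They are discretised by the Milstein-type scheme of Deya, Neuenkirch and Tindel, with a cubic term added when $H\le 1/3$. We prove that the weak error is of order $h^{\min(4H-1,1)}$ uniformly over all times. No contraction property and no smallness of the noise is assumed. The scheme therefore approximates the stationary law with this order, both through its marginals and through averages along one trajectory, and we show that the order is exact.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $B=(B^1,\dots,B^m)$ be a fractional Brownian motion (fBm) with Hurst parameter $H\in(1/4,1)$, and consider the equation
\begin{equation}\label{sde}
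Y_t=y_0+\int_0^tV_0(Y_s)\,ds+\sum_{i=1}^m\int_0^tV_i(Y_s)\,dB^i_s,\qquad t\ge0,\quad y_0\in\R^d .
\end{equation}
It is understood in the sense of geometric rough paths \cite{CQ,FV}. When the drift is confining and the noise is non-degenerate, $Y$ is expected to settle into a stationary regime, although it is not a Markov process. This was established by Hairer \cite{Ha} for additive noise, and in \cite{HO,HP} for multiplicative noise with $H>1/3$. For $H\ne1/2$ the stationary law satisfies no known closed equation, so simulation over long times is the natural way to compute it.

Deya, Neuenkirch and Tindel \cite{DNT} showed that \eqref{sde} can be simulated from the increments of $B$ alone. Let $h$ be a step size with $1/h\in\mathbb N$, and put $t_k=kh$ and $\xi_k=B_{t_{k+1}}-B_{t_k}$. We identify vector fields with first order differential operators and write $x\cdot V=\sum_{i=1}^mx^iV_i$. The scheme is $Z_0=y_0$ and
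\begin{equation}\label{scheme}
Z_{k+1}=\Psi(Z_k,\xi_k),\qquad \Psi(y,x)=y+hV_0(y)+\sum_{l=1}^q\frac1{l!}\,(x\cdot V)^l\id(y),
\end{equation}
where $q=2$ if $H>1/3$ and $q=3$ if $H\le1/3$. For $q=2$ this is the method of \cite{DNT} with an Euler step for the drift. The version with $q=3$ is taken from \cite{FR}.

On a bounded time interval such methods are well understood. The strong rate $2H-1/2$ conjectured in \cite{DNT} was proved, up to an arbitrarily small loss, in \cite{FR,BFRS}; see also \cite{AN}. For the related modified Euler scheme, the weak order is $1$ when $H>1/2$ \cite{HLN}, and Le\'on, Liu and Tindel \cite{LLT} obtained the weak order $4H-1-\eps$ when $1/3<H<1/2$. The constants in these estimates are not uniform in the time horizon.

Much less is known over long times. For Brownian noise, uniform weak estimates go back to Talay \cite{Ta}, see also \cite{MST}, and they rest on the Kolmogorov or Poisson equation. For fractional noise the closest work is that of Cohen, Panloup and Tindel \cite{CPT}, which extends \cite{CP} to multiplicative noise. They show for $H>1/2$ that the occupation measures of the Euler scheme approach the stationary regime, but they give no rate. The estimates of \cite{PTV} concern additive noise and a contracting drift, and \cite{DK} studies attractors of schemes rather than their laws. Nor can a useful rate be assembled from existing results. The published speeds of convergence to equilibrium for multiplicative noise \cite{FP,DPT} are of order $t^{-1/8+\eps}$. Combined with an error constant that grows exponentially in time, they give only a power of $1/\log(1/h)$.

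In this article we determine the long-time error of \eqref{scheme} for every $H>1/4$, under the following standard conditions.

\begin{hypothesis}\label{hyp}
The maps $V_1,\dots,V_m$ and $DV_0$ are smooth, and bounded together with all their derivatives. There are $c_0,C_0>0$ such that, for all $y,v\in\R^d$,
\[
\langle V_0(y),y\rangle\le C_0-c_0|y|^2,\qquad \sum_{i=1}^m\langle V_i(y),v\rangle^2\ge c_0|v|^2 .
\]
\end{hypothesis}

For $\nu\ge0$, let $\cC_\nu$ be the set of $f\in C^5(\R^d)$ with $|D^jf(y)|\le(1+|y|)^\nu$ for $0\le j\le5$. Set
\[
\gamma=\min(4H-1,1),\qquad a=(1-H)/4 .
\]

\begin{theorem}\label{thm:main}
Let $H\in(1/4,1)$ and assume Hypothesis \ref{hyp}. Then $Y_t$ converges in law, as $t\to\infty$, to a probability measure $\mu$ that does not depend on $y_0$. There is $h_0>0$, and for each $y_0$ and $\nu$ there is a constant $C$, such that for all $f\in\cC_\nu$ and $h\le h_0$,
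\begin{equation}\label{main1}
\sup_{n\ge0}\big|\E f(Z_n)-\E f(Y_{t_n})\big|\le C\,h^\gamma ,
\end{equation}
and, for all $n\ge 0$,
\begin{equation}\label{main2}
\big|\E f(Z_n)-\mu(f)\big|\le C\big(h^\gamma+\exp(-t_n^a)\big).
\end{equation}
\end{theorem}

In practice $\mu(f)$ is estimated from a single trajectory. The bias of this estimator has the same order.

\begin{theorem}\label{thm:avg}
In the setting of Theorem \ref{thm:main}, let $0<\alpha\le1/2$ with $\alpha<1-H$. There is a constant $C$ such that, for all $f\in\cC_\nu$, $h\le h_0$ and $n$ with $T=nh\ge1$,
\[
\Big\|\frac1n\sum_{k=n}^{2n-1}f(Z_k)-\mu(f)\Big\|_{L^2}\le C\big(h^\gamma+T^{-\alpha}\big).
\]
\end{theorem}

\begin{theorem}\label{thm:sharp}
For every $H\in(1/4,1)$ there are vector fields satisfying Hypothesis \ref{hyp}, a quadratic polynomial $f$ and a constant $c_H\ne0$ such that
\[
\lim_{n\to\infty}\E f(Z_n)=\mu(f)+c_Hh^\gamma+o(h^\gamma)\qquad\text{as }h\to0 .
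\]
\end{theorem}

The proof follows Talay's plan of summing one-step errors against a value function whose derivatives decay in time. Both parts of this plan need a substitute in the absence of a Markov semigroup.

For the decay, we write $B=B'+\beta$, where $\beta$ is independent of $B'$ and consists of finitely or countably many smooth ramps with independent Gaussian heights. Conditionally on $B'$, the solution is a Markov chain in a random environment, as in \cite{GR}. Widely spaced ramps couple this chain, and ramps accumulating at one instant smooth it. As a result, the conditional value function has derivatives that decay faster than any power of the remaining time.

For the one-step error, we reflect the noise of that step, keeping fixed everything independent of it and everything far from it in time. The terms of order $h^{2H}$ and $h^{3H}$ then cancel pathwise. The reflection changes the path only within distance one of the step, so no derivative of the flow over a long interval is ever needed. This argument is related to the duality method of \cite{CKL,LLT} and to the antithetic method of \cite{GS}.

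\begin{remark}
For $H<1/2$ we may take $\alpha=1/2$. A root mean square error $\eps$ for $\mu(f)$ is then reached with $O(\eps^{-2-1/(4H-1)})$ steps. For $H>1/2$ the exponent $\alpha$ cannot exceed $1-H$, as one sees from $dY=-Y\,dt+dB$ and $f(y)=y$.
\end{remark}

\begin{remark}
Hypothesis \ref{hyp} allows several potential wells and does not require nearby trajectories to approach each other. We therefore compare laws and not paths. Even on a bounded interval, \eqref{main1} removes the loss $\eps$ from the order in \cite{LLT} and reaches $H\le1/3$, for our scheme and under our hypothesis.
\end{remark}

\begin{remark}
We have not optimised the exponent $a$. Degenerate noise and drifts of superlinear growth are not covered.
\end{remark}

Section \ref{sec:prelim} collects estimates on rough flows and on the covariance of fBm. The decay of the conditional value function is proved in Section \ref{sec:decay}. Section \ref{sec:error} contains the one-step estimate and the proofs of the three theorems. Two deterministic propositions are proved in the appendix.

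\section{Rough flows and Gaussian estimates}\label{sec:prelim}

We extend $B$ to a two-sided fBm and denote by $\cF_t$ the $\sigma$-field generated by its increments before time $t$. Constants $c,C$ depend only on $H$, the vector fields, $y_0$ and $\nu$. The letter $\Theta$ stands for a random variable $\ge1$ whose $L^r$-norm is bounded by such a constant $C_r$ for every $r<\infty$. In particular these bounds are uniform in $h$, in $f\in\cC_\nu$ and in all time parameters. Both $C$ and $\Theta$ may change from line to line. Conditional moments of a variable $\Theta$ are again of this type. An event is \emph{negligible} if its probability is at most $C_rh^r$ for every $r$.

\subsection{Rough flows}
Fix $p$ with $\max(3,1/H)<p<4$. For a geometric $p$-rough path $\bx$, let $\|\bx\|_{p;J}$ be its homogeneous $p$-variation on the interval $J$. Let $N_\delta(\bx;J)\ge1$ be the least number of intervals in a partition of $J$ with $\|\bx\|_{p;J'}\le\delta$ on each piece $J'$. The total variation of a continuous path $b$, on the interval under consideration, is written $|b|$. We write $\bB$ for the canonical lift of $B$, and $\bB^h$ for the lift of its piecewise linear interpolation. We use four known facts.

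\begin{enumerate}
\item[(R1)] The translation of $\bx$ by $b$ satisfies $\|\bx+b\|_{p;J}\le C(\|\bx\|_{p;J}+|b|)$; see \cite[Section 9.4]{FV}.
\item[(R2)] Let $\psi_{s,t}$ be the flow of $dy=\sum_{i\ge1}V_i(y)\,d\bx^i$. For each $j$, the maps $\psi_{s,t}-\id$ and $\psi_{s,t}^{-1}-\id$ are bounded in $C^j_b$ when $\|\bx\|_{p;[s,t]}\le1$. They tend to $0$ in $C_b^j$ as $\|\bx\|_{p;[s,t]}\to0$. This follows from \cite[Theorem 10.14 and Proposition 11.11]{FV} and interpolation.
\item[(R3)] For any family $W$ of $C^3_b$ vector fields, the solution driven by $\bx$ over $J$ differs from its Taylor expansion in iterated integrals of length at most $3$ by at most $C(\|W\|_{C^3_b}\|\bx\|_{p;J})^4$; see \cite[Corollary 10.15]{FV}.
\item[(R4)] The $1/p$-H\"older norm of $\bB$ on $[0,1]$ has all moments. For each $\delta>0$, the variables $N_\delta(\bB;[0,1])$ and $N_\delta(\bB^h;[0,1])$ have all exponential moments, uniformly in $h$; see \cite{CLL,BFRS}.
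\end{enumerate}
The uniformity in (R4) holds because the bound of \cite{CLL} involves only a quantile of the $p$-variation and the variation norm of Cameron--Martin paths. Both remain bounded under linear interpolation.

Let $\phi^b_{s,t}$ be the flow of $dy=V_0(y)\,dt+\sum_{i\ge1}V_i(y)\,d(\bx+b)^i$, and let $\phi=\phi^0$. As in \cite{RS}, the unbounded drift is handled by conjugation. The path $\tilde y_t=\psi_{s,t}^{-1}(y_t)$ solves the ordinary equation
\begin{equation}\label{conj}
d\tilde y_t=\tilde V_0(t,\tilde y_t)\,dt+\sum_{i\ge1}\tilde V_i(t,\tilde y_t)\,db^i_t,\qquad
\tilde V_i(t,\cdot)=(D\psi_{s,t})^{-1}\,V_i\circ\psi_{s,t}.
\end{equation}
From now on $\delta>0$ is a small constant, which is fixed in the appendix.

\begin{proposition}\label{prop:flow}
Let $J=[s,t]$ have length at most $1$, and put $N=N_\delta(\bx;J)$.
\begin{enumerate}
\item[(a)] $|\phi^b_{s,t}(y)|\le e^{-c(t-s)}|y|+C(N+|b|)$.
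\item[(b)] Let $|b_1|,\dots,|b_j|\le1$. The partial derivatives of orders $1,\dots,j$ of the map $(y,\lambda)\mapsto\phi_{s,t}^{b+\sum\lambda_ib_i}(y)$ at $\lambda=0$, and the inverse of $D\phi^b_{s,t}(y)$, are bounded by $\exp(C_j(N+|y|+|b|))$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:scheme}
Let $h\le h_0$, and let $J$ be a union of grid steps, of length at most $1$. Let $\bx$ be the lift of the piecewise linear path with increments $\xi_l$ on these steps. Put $N=N_\delta(\bx;J)$ and $Q=\sum_l|\xi_l|^{q+1}$, and let $\sum_l|b_l|\le1$. Denote by $z(\lambda)$ the result of running \eqref{scheme} through $J$ from $y$ with increments $\xi_l+\lambda b_l$.
\begin{enumerate}
\item[(a)] $|z(0)|\le e^{-c|J|}|y|+C(N+Q)$.
\item[(b)] If $Q\le1$ and $|\lambda|\le1$, then $|z(\lambda)|\le|y|+CN$ and $|z'(\lambda)|+|z''(\lambda)|\le e^{C(N+|y|)}$.
\end{enumerate}
\end{proposition}

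\subsection{Application to fBm}
Unless stated otherwise, $\phi$ is the flow driven by $\bx=\bB$, so that $Y_t=\phi_{0,t}(y_0)$. Put $N_j=N_\delta(\bB;[j,j+1])$. Iterating Proposition \ref{prop:flow}(a) gives, for integers $s<t$,
\begin{equation}\label{lyap}
|\phi_{s,t}(y)|\le e^{-c(t-s)}|y|+C_1\sum_{j=0}^{t-s-1}e^{-cj}N_{t-j-1}.
\end{equation}
The same holds, with an extra term at each end, for real $s<t$. By (R4) and Jensen's inequality, the sum has all exponential moments, uniformly in $s$ and $t$. Iterating Proposition \ref{prop:scheme}(a) in the same way, we obtain
\begin{equation}\label{moments}
|\phi_{s,t}(y)|\le|y|+\log\Theta,\qquad |Z_k|\le\log\Theta+Q_k^*,\qquad \|Q_k^*\|_{L^r}\le C_rh^{(q+1)H-1}.
\end{equation}
Here $\Theta$ does not depend on $y$, and $Q^*_k$ is a geometrically weighted sum of the quantities $Q$ of past unit intervals. Since $(q+1)H>1$, the event $\{Q^*_k>1\}$ is negligible.

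\subsection{Covariance estimates}
The components of $B$ are independent, so we state these estimates for one of them. For a compactly supported step function $\vp$, write $B(\vp)=\int\vp\,dB$ and $\|\vp\|^2=\E B(\vp)^2$. This is a constant multiple of $\int|\hat\vp(\theta)|^2|\theta|^{1-2H}d\theta$. Hence
\begin{equation}\label{dual}
\Big|\int\vp\chi\Big|\le\|\vp\|\,\|\chi\|_*,\qquad \|\chi\|_*^2=C\int|\hat\chi(\theta)|^2|\theta|^{2H-1}d\theta .
\end{equation}
The dual norm is finite on $C^1_c$, and $\|\chi(\cdot/x)\|_*=x^{1-H}\|\chi\|_*$. If $\vp_1$ and $\vp_2$ have disjoint supports, then
\[
\E B(\vp_1)B(\vp_2)=\int\vp_1\,(\kappa*\vp_2),\qquad \kappa(t)=H(2H-1)|t|^{2H-2}.
\]

\begin{lemma}\label{lem:cov}
Let $I$ be an interval and $x>0$.
\begin{enumerate}
\item[(i)] If $\vp$ is supported in $I$, then $|\int\vp\chi|\le C|I|^{1-H}\big(\sup_I|\chi|+|I|\sup_I|\chi'|\big)\|\vp\|$.
\item[(ii)] If $\vp$ vanishes on $(t-x,t+x)$, then $|\kappa*\vp(t)|+x|\kappa'*\vp(t)|\le Cx^{H-1}\|\vp\|$.
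\item[(iii)] If $\vp_1$ is supported in $I$ and $\vp_2$ vanishes within distance $x\ge|I|$ of $I$, then $|\E B(\vp_1)B(\vp_2)|\le C(|I|/x)^{1-H}\|\vp_1\|\|\vp_2\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), extend $\chi$ to a $C^1$ function supported in the tripled interval, and use \eqref{dual} and scaling. For (ii), decompose $\kappa$ on $\{|s|\ge x\}$ by a smooth dyadic partition of unity. The piece at distance $2^jx$ has dual norm $C(2^jx)^{H-1}$, and these norms are summable over $j\ge0$. The same argument applies to $\kappa'$. For (iii), apply (i) with $\chi=\kappa*\vp_2$ and use (ii).
\end{proof}

We also need two Gaussian inequalities.
\begin{enumerate}
\item[(G1)] Suppose that $(X_1,\dots,X_M)$ is a Gaussian vector made of blocks $X_l$, and that its covariance matrix is at most $4$ times its block diagonal part. Then $\E\prod_lF_l(X_l)\le\prod_l\|F_l(X_l)\|_{L^4}$ for bounded $F_l\ge0$ \cite[Theorem 1]{CDP}. This extends to infinite-dimensional blocks by martingale convergence.
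\item[(G2)] Suppose that the correlation between any two elements of two jointly Gaussian spaces is at most $\rho$. Let $F$ be measurable with respect to the first space, and let $\cG$ be generated by the second. Then $\|\E[F|\cG]-\E F\|_{L^2}\le\rho\|F\|_{L^2}$. This is Gebelein's inequality \cite[Chapter 10]{Ja}.
\end{enumerate}

\section{Decay of the conditional value function}\label{sec:decay}

\subsection{Splitting the noise}
Only the increments of the processes below will matter.

\begin{definition}
A \emph{splitting after time $s$} is a decomposition $B=B'+\beta$ with $\beta=\sum_j\zeta_j\ell_j$. Here the $\zeta_j$ are independent standard Gaussian vectors in $\R^m$, independent of $B'$. The $\ell_j$ are deterministic smooth real functions that vanish on $(-\infty,s]$ and satisfy $\sum_j|\ell_j|<\infty$ and
\begin{equation}\label{dom}
\sum_j\Big(\int\vp\,d\ell_j\Big)^2\le\frac12\|\vp\|^2\qquad\text{for all step functions }\vp .
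\end{equation}
\end{definition}

Any such family $(\ell_j)$ defines a splitting on an enlarged probability space, because the covariance of $B$ minus that of $\beta$ is non-negative. The process $B'$ is Gaussian with independent components, and
\begin{equation}\label{equiv}
\tfrac12\|\vp\|^2\le\E B'(\vp)^2\le\|\vp\|^2 .
\end{equation}
Its lift $\bB'=\bB-\beta$ is the limit of the lifts of its linear interpolations, so it is a function of $B'$. Moreover $\cF_s\subset\sigma(B')$.

Write $\eps_S=\exp(-S^a)$. The aim of this section is the following result, which by stationarity holds with any time origin.

\begin{proposition}\label{prop:decay}
For each $S\ge0$ there is a splitting after time $0$ with the following property. For $f\in\cC_\nu$, the function
\[
g(y)=\E\big[f(\phi_{0,S}(y))\,\big|\,B'\big]
\]
depends only on the increments of $B'$ after time $0$, and almost surely, for all $y$ and $1\le j\le5$,
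\begin{equation}\label{decay}
|g(y)-g(0)|\le\Theta\,\eps_S\,(1+|y|)^{\nu+1},\qquad |D^jg(y)|\le\Theta\,\eps_S\,e^{C|y|}.
\end{equation}
\end{proposition}

Fix a smooth non-decreasing function $\ell$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Given $K$ and $\tau$, put $\ell^{i}(t)=\ell(Kt/\tau-i+1)$ for $1\le i\le K$. These ramps rise one after the other during $[0,\tau]$.

\begin{lemma}\label{lem:doeblin}
For each $R$ there are $K\in\mathbb N$ and $\delta_1\in(0,1)$ with the following property. For all $\tau\in(0,\delta_1]$ and $\sigma>0$ there are $\pi_0>0$ and a probability measure $\pi$ such that the law of
\[
\phi^b_{0,\tau}(y),\qquad b=\sigma\sum_{i=1}^K\zeta_i\ell^i,
\]
is at least $\pi_0\pi$, whenever $|y|\le R$ and the driver $\bx$ is deterministic with $\|\bx\|_{p;[0,\tau]}\le\delta_1$.
\end{lemma}

\begin{proof}
Let $\Phi(y,v)=e^{v_K\cdot V}\circ\dots\circ e^{v_1\cdot V}(y)$ for $v\in(\R^m)^K$. By ellipticity and the inverse function theorem, there is $\varrho_0>0$ such that every point within $\varrho_0$ of any $y$ has the form $e^{v_1\cdot V}y$ with $|v_1|\le1$. Take $K=\lceil R/\varrho_0\rceil+1$. For each $|y|\le R$ we can then find $v(y)$ with $|v_i(y)|\le1$, $v_K(y)=0$ and $\Phi(y,v(y))=0$. At this point $\partial_{v_K}\Phi=(V_1(0),\dots,V_m(0))$. Choose $d$ coordinates of $v_K$ for which the corresponding minor is invertible.

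By \eqref{conj} and (R2), the map $v\mapsto\phi_{0,\tau}^{\sum v_i\ell^i}(y)$ converges to $\Phi(y,\cdot)$ in $C^2$ on bounded sets as $\delta_1\to0$, uniformly in $y$, $\tau$ and $\bx$. Take $\delta_1$ small, and keep the other coordinates of $v$ in a fixed small neighbourhood of those of $v(y)$. As a function of the $d$ chosen coordinates, the map then sends a fixed small ball diffeomorphically, with bounded Jacobian, onto a set that contains a fixed ball around $0$. The density of $\sigma\zeta$ is bounded below on bounded sets. The claim follows, with $\pi$ the uniform law on the latter ball.
\end{proof}

\subsection{Proof of Proposition \ref{prop:decay}}
For $S$ in a bounded range, take $\beta=0$ and use Proposition \ref{prop:flow} and (R4). We may therefore assume that $S$ is large.

\smallskip\noindent\emph{Step 1: the splitting.}
Put
\[
M=\lfloor S^{(1-H)/3}\rfloor,\qquad D=\lfloor(S-1)/M\rfloor,\qquad s_l=lD,\qquad W_l=[s_l-M,s_l+1]
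\]
for $1\le l\le M$. The windows $W_l$ lie in $[1,S]$, at mutual distance at least $D/2$. Also $M\le S^{1/4}$ and $D\ge cS^{3/4}$.

Choose $R$ such that $C_1\sum_{j\ge0}e^{-cj}N_{-j-1}\le R-1$ with probability at least $3/4$, where $C_1$ and $c$ are the constants of \eqref{lyap}. Take $K$ and $\delta_1$ from Lemma \ref{lem:doeblin}. For $\tau\le\delta_1$ and $\sigma>0$, set
\[
\beta_t=\sigma\sum_{j\ge0}2^{-j}\zeta_j\,\ell(2^jt)+\sigma\sum_{l=1}^M\sum_{i=1}^K\zeta_{l,i}\,\ell^i(t-s_l).
\]
The first sum varies only on $[0,1]$, and the second only on the intervals $[s_l,s_l+\tau]$.

We check \eqref{dom}. The derivative of $\ell(2^j\cdot)$ has dual norm $C2^{jH}$, so the first sum contributes at most $C\sigma^2\|\vp\|^2$. For the second sum, fix $i$. Away from the origin, $|\theta|^{2H-1}$ is the Fourier transform of a multiple of $|t|^{-2H}$. The Gram matrix of the derivatives of the $\ell^i(\cdot-s_l)$ for $\|\cdot\|_*$ therefore has bounded diagonal entries, and off-diagonal entries $O(D^{-2H})$. Its norm is at most $C(1+MD^{-2H})\le C$, with $C$ depending on $K$ and $\tau$ but not on $S$. So \eqref{dom} holds for small $\sigma$.

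By (R1), we can choose first $\tau$ and then $\sigma$, independently of $S$, so that \eqref{dom} holds and $\|\bB'\|_{p;[s_l,s_l+\tau]}\le\delta_1$ with probability at least $3/4$.

\smallskip\noindent\emph{Step 2: many windows are good.}
Let $A_l$ be the event
\[
C_1\sum_{j=0}^{M-1}e^{-cj}N_{s_l-j-1}\le R-1\qquad\text{and}\qquad\|\bB'\|_{p;[s_l,s_l+\tau]}\le\delta_1 .
\]
Then $\PP(A_l)\ge1/2$. Since $\beta$ is constant on $[s_l-M,s_l]$, the event $A_l$ is determined by the increments of $B'$ in $W_l$.

By Lemma \ref{lem:cov}(iii), the correlation between two different windows of $B$ is at most $C(M/D)^{1-H}\le CS^{-(1-H)/2}$, which is less than $1/M$. Together with \eqref{equiv} this gives, for $\vp_l$ supported in $W_l$,
\[
\E B'\Big(\sum_l\vp_l\Big)^2\le\Big\|\sum_l\vp_l\Big\|^2\le2\sum_l\|\vp_l\|^2\le4\sum_l\E B'(\vp_l)^2 .
\]
Hence (G1) applies. The variable $P=\prod_l(1-\pi_0\mathbf 1_{A_l})\in[0,1]$ satisfies $\E P\le e^{-c'M}$ for some $c'>0$.

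\smallskip\noindent\emph{Step 3: coupling.}
Let $u(y)=\E[f(\phi_{1,S}(y))|B']$. Freeze $B'$, and assume first that $|y|\le e^{cM}/2$. We run two solutions from time $1$, started at $y$ and at $0$, each with its own copy of the heights $\zeta_{l,i}$. On each interval $[s_l,s_l+\tau]$ we couple the heights so that the two endpoints are maximally coupled. Once the solutions have met, we use the same heights for both.

Suppose that $A_l$ holds and that both solutions lie in the ball of radius $R$ at time $s_l$. Then they meet at time $s_l+\tau$ with probability at least $\pi_0$, by Lemma \ref{lem:doeblin} with $\bx=\bB'$. By \eqref{lyap}, on $A_l$ a solution lies in that ball at time $s_l$ provided its modulus at time $s_l-M$ is at most $e^{cM}$. Again by \eqref{lyap}, this can fail for some $l$ only if $CN^*>e^{cM}$, where $N^*=\max_{0\le j\le S}N_j$ is computed from the driver of that solution. Consequently the conditional probability of not meeting by time $S$ is at most
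\[
P'=P+2\,\PP\big(CN^*>e^{cM}\,\big|\,B'\big).
\]
We have $\E N^*\le CS$, and $M/S^a\to\infty$ polynomially. Step 2 and Markov's inequality thus give $\|P'\|_{L^r}\le C_r\eps_S^2$ for every $r$. The Cauchy--Schwarz inequality and \eqref{moments} yield
\[
|u(y)-u(0)|\le\Theta(1+|y|)^\nu\sqrt{P'}\le\Theta\,\eps_S(1+|y|)^\nu .
\]
For $|y|>e^{cM}/2$ we use the bound $|u(y)-u(0)|\le\Theta(1+|y|)^\nu$, together with $1\le2e^{-cM}|y|$. In both cases
\begin{equation}\label{osc}
|u(y)-u(0)|\le\Theta\,\eps_S(1+|y|)^{\nu+1}.
\end{equation}

\smallskip\noindent\emph{Step 4: smoothing.}
Let $F_y=\phi_{0,1}(y)$. The two families of heights are independent, so $g(y)=\E[u(F_y)|B']$. The first bound in \eqref{decay} follows from \eqref{osc} and \eqref{moments}.

For the second bound, freeze $B'$ and regard $F_y$ as a functional of the Gaussian sequence $(\zeta_j)_{j\ge0}$. By Proposition \ref{prop:flow}(b), a derivative of $F_y$ with respect to $\zeta_{j_1},\dots,\zeta_{j_n}$, and any fixed number of times with respect to $y$, is bounded by $\Theta e^{C|y|}2^{-j_1-\dots-j_n}$. This remains true, uniformly, when the series in $\beta$ is truncated: take for $b$ minus its tail. Hence $F_y$ and its $y$-derivatives belong to all Malliavin--Sobolev spaces of $(\zeta_j)$, and each such norm is at most $\Theta e^{C|y|}$.

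Let $J_t=D\phi_{0,t}(y)$. By variation of constants,
\[
\frac{\partial F_y}{\partial\zeta_j^i}=\sigma2^{-j}J_1\int_0^{2^{-j}}J_t^{-1}V_i(\phi_{0,t}(y))\,d\ell(2^jt).
\]
By \eqref{conj} and (R2), the integrand is as close to $V_i(y)$ as we wish once $\|\bB\|_{p;[0,t]}$ and $t(1+|y|)$ are below a fixed threshold. By the H\"older bound in (R4), this holds on $[0,2^{-j}]$ for some $j$ with $2^j\le\Theta(1+|y|)$. For this $j$, ellipticity shows that the $d\times m$ matrix formed by the integrals has smallest singular value at least $\sqrt{c_0}/2$. Since $|J_1^{-1}|\le\Theta e^{C|y|}$, the inverse of the Malliavin matrix of $F_y$ is bounded by $\Theta e^{C|y|}$.

The chain rule and the integration by parts formula \cite[Proposition 2.1.4]{Nu} now give, for every partial derivative $\partial$ in $y$ of order $1$ to $5$ and every $v\in C_c^\infty$,
\[
\partial\,\E[v(F_y)|B']=\E[v(F_y)\mathcal W_y|B'],\qquad \E[\mathcal W_y^2|B']\le\Theta e^{C|y|}.
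\]
The weight $\mathcal W_y$ does not depend on $v$. By approximation the identity extends to continuous $v$ of polynomial growth. Taking $v=u-u(0)$ and using \eqref{osc} completes the proof. \qed

\subsection{The stationary law}
Let $0\le s\le t$. Apply Proposition \ref{prop:decay} with time origin $-s$ and $S=s$. The point $\phi_{-t,-s}(y')$ is a function of $B'$, so
\[
\big|\E f(\phi_{-t,0}(y'))-\E f(\phi_{-s,0}(y))\big|
=\big|\E\big[g(\phi_{-t,-s}(y'))-g(y)\big]\big|\le C\eps_s(1+|y|+|y'|)^{\nu+1}.
\]
The variable $\phi_{-t,0}(y_0)$ has the law of $Y_t$, and these laws have bounded exponential moments by \eqref{moments}. They therefore converge to a limit $\mu$ that does not depend on $y_0$, and
\begin{equation}\label{mix}
|\E f(Y_t)-\mu(f)|\le C\eps_t,\qquad f\in\cC_\nu .
\end{equation}

\section{The discretisation error}\label{sec:error}

For $0\le k<n$, define
\[
\Delta_{k,n}=f\big(\phi_{t_{k+1},t_n}(Z_{k+1})\big)-f\big(\phi_{t_k,t_n}(Z_k)\big).
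\]
These differences telescope:
\begin{equation}\label{tele}
f(Z_n)-f\big(\phi_{t_j,t_n}(Z_j)\big)=\sum_{k=j}^{n-1}\Delta_{k,n}.
\end{equation}

\subsection{The one-step estimate}

\begin{proposition}\label{prop:local}
Let $S=(t_n-t_k-1)_+$. For $h\le h_0$ and $f\in\cC_\nu$,
\[
\big\|\E[\Delta_{k,n}|\cF_{t_k-1}]\big\|_{L^2}\le C\,h^{1+\gamma}\,\eps_S .
\]
\end{proposition}

We shift time so that the $k$-th step becomes $I=[0,h]$, and put $t_+=\min(1,t_n-t_k)$ and $t_-=\min(1,t_k)$. If $t_n-t_k>1$, take the splitting and the function $g$ given by Proposition \ref{prop:decay} with time origin $1$. Otherwise take $B'=B$ and $g=f$. In both cases \eqref{decay} holds, and $B$ and $B'$ have the same increments before time $1$. With $z=Z_k$ and $\xi=B_h-B_0$,
\begin{equation}\label{Delta}
\Delta:=\E[\Delta_{k,n}|B']=G(\Psi(z,\xi))-G(\phi_{0,h}(z)),\qquad G=g\circ\phi_{h,t_+}.
\end{equation}

Let $\cG$ be generated by the increments of $B'$ outside $(-1,1)$. It contains $\cF_{-1}$. The function $g$ is $\cG$-measurable, and so is the position $z_*$ of the scheme at time $-t_-$. For $|t|\le1$ put $X_t=B_t-B_0$, and define
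\[
e=\E[X|\cG],\qquad \eta=(X-e)|_I,\qquad \omega=\E[X|\eta],\qquad \tilde X=X-\omega .
\]
The process $\eta$ has independent components and is independent of $(\cG,\tilde X)$. Each $\omega^i$ is a linear function of $\eta^i$. On $I$ we have $\omega=\eta$ and $\tilde X=e$. Put $H'=\min(H,1-H)$.

\begin{lemma}\label{lem:omega}
For $h\le h_0$, the variation of $e$ on $I$ is at most $\Theta h$. The variation $w$ of $\omega$ on $[-1,1]\setminus I$ is at most $\Theta h^{H'}$.
\end{lemma}

\begin{proof}
We argue for one component. Let $\vp$ vanish on $(-1,1)$. Since $X$ is independent of $\beta$,
\[
\E[X_tB'(\vp)]=\E[X_tB(\vp)]=\int_0^t\kappa*\vp(s)\,ds .
\]
By Lemma \ref{lem:cov}(ii) and \eqref{equiv}, the map $B'(\vp)\mapsto\kappa*\vp(t)$ is a linear functional of norm at most $C(1-|t|)^{H-1}$. Its Riesz representative is the derivative $\dot e_t$. Hence $\|\dot e_t\|_{L^2}\le C(1-|t|)^{H-1}$. As all moments of a Gaussian variable are comparable, Minkowski's inequality gives the first claim.

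Now let $\vp$ be supported in $I$. By Lemma \ref{lem:cov}(iii) and \eqref{equiv}, we have $\|e(\vp)\|_{L^2}\le Ch^{1-H}\|\vp\|$. Thus $\|\eta(\vp)\|_{L^2}\ge\|\vp\|/2$ for small $h$. For $t\in(-1,1)$ at distance $x>0$ from $I$,
\[
\frac d{dt}\E[X_t\,\eta(\vp)]=\kappa*\vp(t)-\E[\dot e_t\,e(\vp)].
\]
By parts (ii) and (i) of Lemma \ref{lem:cov}, the first term is at most $Cx^{H-1}\|\vp\|$ for $x\le h$, and at most $Ch^{1-H}x^{2H-2}\|\vp\|$ for $x\ge h$. It vanishes if $H=1/2$. Taking Riesz representatives in the Gaussian space of $\eta$, we get
\[
\|\dot\omega_t\|_{L^2}\le C\,\mathbf 1_{H\ne1/2}\min\big(x^{H-1},h^{1-H}x^{2H-2}\big)+Ch^{1-H}(1-|t|)^{H-1}.
\]
The integral of the right-hand side over $[-1,1]\setminus I$ is at most $Ch^{H'}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Let $A$ be the event on which the following three quantities are at most $1$: the variation $w$, the term $Q^*$ in the bound \eqref{moments} for $z_*$, and the sum of $|\xi_l|^{q+1}$ over the steps in $[-1,h]$. The complement of $A$ is negligible, and $e^{|z_*|}\le\Theta$ on $A$. In Steps 1--3 we work on $A$, and $O(x)$ denotes a term bounded by $\Theta x$. We use repeatedly that
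\[
1+\gamma=2H+2H'\le\min\big(4H,\ 1+2H,\ 2,\ 3H+H',\ 1+H+H'\big).
\]

\smallskip\noindent\emph{Step 1: Taylor expansion.}
For a word $\mathbf i=i_1\cdots i_l$ in the letters $0,\dots,m$, let $\mathcal S^{\mathbf i}$ be the iterated integral of $(t,B)$ over $I$, and let $V_{\mathbf i}=V_{i_1}\cdots V_{i_l}$. By Propositions \ref{prop:flow} and \ref{prop:scheme}, all points at which we evaluate functions lie in a ball of radius $\log\Theta$. By \eqref{decay}, the derivatives of $G$ of orders $1$ to $5$ are $O(\eps_S)$ on that ball.

The lift of $(h^{H-1}t,B)$ has $p$-variation $O(h^H)$ on $I$, by scaling. Apply (R3) to this driver and the fields $h^{1-H}V_0,V_1,\dots,V_m$, cut off outside the ball. Adjoin $G-G(z)$, divided by $\Theta\eps_S$, as an extra coordinate. This gives
\[
G(\phi_{0,h}(z))=\sum_{|\mathbf i|\le3}\mathcal S^{\mathbf i}\,V_{\mathbf i}G(z)+O(\eps_Sh^{4H}).
\]
The word $00$ and the words of length $3$ containing a $0$ contribute $O(\eps_Sh^{1+\gamma})$.

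The ordinary Taylor formula shows that $G(\Psi(z,\xi))$ equals
\[
G(z)+hV_0G(z)+(\xi\cdot V)G(z)+\tfrac12(\xi\cdot V)^2G(z),
\]
plus terms proportional to $\xi^i\xi^j\xi^l$ and to $h\xi^i$, plus $O(\eps_Sh^{1+\gamma})$. By the shuffle relations, $\xi^i\xi^j\xi^l$ is a sum of third order iterated integrals, and $h\xi^i=\mathcal S^{0i}+\mathcal S^{i0}$. Also $\mathcal S^{ij}-\frac12\xi^i\xi^j$ is the area $\mathcal A^{ij}=\frac12(\mathcal S^{ij}-\mathcal S^{ji})$. Subtracting the two expansions, we find
\begin{equation}\label{expansion}
\Delta=\sum\Xi\,\Pi+O(\eps_Sh^{1+\gamma}).
\end{equation}
The sum is finite. Each $\Pi$ is one of $\mathcal A^{ij}$ with $i\ne j$, $\mathcal S^{ijl}$, $\mathcal S^{0i}$ or $\mathcal S^{i0}$, where $i,j,l\ge1$. Each $\Xi$ has the form $U(z)\,\partial G(z)$. Here $\partial$ is a partial derivative of order $1$, $2$ or $3$, and $U$ is a fixed smooth function whose derivatives grow at most polynomially.

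\smallskip\noindent\emph{Step 2: the factors $\Pi$.}
On $I$ we have $X=\eta+e$. By Lemma \ref{lem:omega} and (R1), the lift of $\eta$ has $p$-variation $O(h^H)$. Expanding multilinearly,
\begin{gather*}
\mathcal A^{ij}=\mathcal A^{ij}(\eta)+\Pi^{ij}+O(h^2),\qquad \mathcal S^{ijl}=\mathcal S^{ijl}(\eta)+O(h^{1+2H}),\\
\mathcal S^{0i}=\mathcal S^{0i}(\eta)+O(h^2),\qquad \mathcal S^{i0}=\mathcal S^{i0}(\eta)+O(h^2).
\end{gather*}
The term $\Pi^{ij}=O(h^{1+H})$ is bilinear in $(\eta,e)$. So, up to an error $O(h^{1+\gamma})$, each $\Pi$ is a sum of terms of two kinds. The first kind is an area $\mathcal A^{ij}(\eta)=O(h^{2H})$. The second kind is a function $\Pi^{\rm odd}$ of $(\eta,e)$ that is odd in $\eta$ and of size $O(h^{3H}+h^{1+H})$.

\smallskip\noindent\emph{Step 3: the factors $\Xi$.}
The point $z$ is obtained by running the scheme from $z_*$ through $[-t_-,0]$, and $G=g\circ\phi_{h,t_+}$. So $\Xi$ is a function of $(z_*,g)$ and of the increments of $X$ on $[-1,1]\setminus I$. Let $\Xi(\lambda)$ be its value when these increments are replaced by those of
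\[
\tilde X+\lambda\omega=X-(1-\lambda)\omega,\qquad0\le\lambda\le1 .
\]
Then $\Xi=\Xi(1)$. The perturbation of $X$ has variation at most $w\le1$. Apply Propositions \ref{prop:flow}(b) and \ref{prop:scheme}(b) in the direction $\omega/w$. Together with \eqref{decay} they give, uniformly in $\lambda$,
\[
\Xi(\lambda)=O(\eps_S),\qquad\Xi'(\lambda)=O(\eps_Sw),\qquad\Xi''(\lambda)=O(\eps_Sw^2).
\]
Since $w=O(h^{H'})$, it follows that
\begin{align*}
\Xi\,\mathcal A^{ij}(\eta)&=\Xi(0)\mathcal A^{ij}(\eta)+\Xi'(0)\mathcal A^{ij}(\eta)+O(\eps_Sh^{1+\gamma}),\\
\Xi\,\Pi^{\rm odd}&=\Xi(0)\Pi^{\rm odd}+O(\eps_Sh^{1+\gamma}).
\end{align*}
Note that $\Xi(0)$ is a function of $(\cG,\tilde X)$. The derivative $\Xi'(0)$ is linear in $\omega$, with coefficients that are functions of $(\cG,\tilde X)$.

\smallskip\noindent\emph{Step 4: reflection.}
For $\varsigma\in\{-1,1\}^m$, replace each $\eta^i$ by $\varsigma_i\eta^i$ and keep $(\cG,\tilde X)$ fixed. This transformation preserves the law of $B'$. Let $\bar\Delta$ be the average of the $2^m$ transforms of $\Delta$. Then $\E[\Delta|\cG]=\E[\bar\Delta|\cG]$.

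The term $\Xi(0)\mathcal A^{ij}(\eta)$ changes sign when only $\eta^i$ is reflected. The terms $\Xi'(0)\mathcal A^{ij}(\eta)$ and $\Xi(0)\Pi^{\rm odd}$ change sign when all components are reflected. So all three average to zero. On the intersection $\bar A$ of the transforms of $A$, Steps 1--3 therefore give $|\bar\Delta|\le\Theta\eps_Sh^{1+\gamma}$.

The complement of $\bar A$ is negligible. On it we use the bound $|\bar\Delta|\le\Theta\eps_S$. This bound follows from \eqref{Delta}, the first estimate in \eqref{decay}, and the polynomial moments of $z$ provided by \eqref{moments}. Hence $\|\bar\Delta\|_{L^2}\le C\eps_Sh^{1+\gamma}$. Since $\cF_{-1}\subset\cG\subset\sigma(B')$, the proposition follows.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:avg}}
We have $h\sum_{k<n}\exp(-(t_n-t_k-1)_+^a)\le C$, uniformly in $n$ and $h$. So \eqref{tele} and Proposition \ref{prop:local} give, for all $0\le j\le n$,
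\begin{equation}\label{cond}
\big\|\E\big[f(Z_n)-f(\phi_{t_j,t_n}(Z_j))\,\big|\,\cF_{t_j-1}\big]\big\|_{L^2}\le Ch^\gamma .
\end{equation}
The case $j=0$ implies \eqref{main1}, and \eqref{main2} then follows from \eqref{mix}. This proves Theorem \ref{thm:main}.

\smallskip
For Theorem \ref{thm:avg}, put $d_k=f(Z_k)-\mu(f)$ and $d_k^x=\E[d_k|\cF_{t_k-x}]$. Fix $\alpha'<1-H$. We claim that, for integers $1\le x\le t_k$,
\begin{equation}\label{mixingale}
\|d_k^x\|_{L^2}\le C(h^\gamma+x^{-\alpha'}).
\end{equation}
It is enough to consider large $x$. Let $t_j=t_k-x+1$ and $S=(\log x)^{1/a}$, so that $\eps_S=1/x$ and $S\le x/2$. Inside the conditional expectation we make two replacements.

First, by \eqref{cond}, we may replace $f(Z_k)$ by $f(\phi_{t_j,t_k}(Z_j))$ at a cost $Ch^\gamma$. Second, by Proposition \ref{prop:decay} with time origin $t_k-S$ and by \eqref{moments}, we may replace the latter by $F=f(\phi_{t_k-S,t_k}(0))$ at a cost $C/x$.

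The variable $F$ depends only on the increments of $B$ in $[t_k-S,t_k]$. Lemma \ref{lem:cov}(iii) and (G2) give
\[
\|\E[F|\cF_{t_k-x}]-\E F\|_{L^2}\le C(S/x)^{1-H}.
\]
Finally $|\E F-\mu(f)|\le C/x$ by \eqref{mix}. This proves \eqref{mixingale}.

We conclude as for mixingales \cite{Mc}. Let $2^L\le T<2^{L+1}$. For $n\le k<2n$, write
\[
d_k=(d_k-d_k^1)+\sum_{i=0}^{L-1}\big(d_k^{2^i}-d_k^{2^{i+1}}\big)+d_k^{2^L}.
\]
The variables $d_k^x-d_k^{2x}$ and $d_{k'}^x-d_{k'}^{2x}$ are orthogonal when $|t_k-t_{k'}|\ge x$. Their average over $k$ therefore has norm at most $C(x/T)^{1/2}(h^\gamma+x^{-\alpha'})$. In the same way, the average of $d_k-d_k^1$ has norm at most $CT^{-1/2}$. Thus
\[
\Big\|\frac1n\sum_{k=n}^{2n-1}d_k\Big\|_{L^2}\le C\Big(h^\gamma+T^{-1/2}+T^{-\alpha'}+T^{-1/2}\sum_{i<L}2^{i(1/2-\alpha')}\Big).
\]
Choosing $\alpha'\in(\alpha,1-H)$ with $\alpha'\ne1/2$ completes the proof. \qed

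\subsection{Optimality of the order}
We now prove Theorem \ref{thm:sharp}. Put $v(t)=|t|^{2H}$, and let $L_h,L_h'$ be independent with $\PP(L_h=jh)=h(1-h)^{j-1}$ for $j\ge1$. The stationary solution of the scalar recursion $Z_{k+1}=(1-h)Z_k+\xi_k$ is the average of $B_{t_k}-B_{t_k-L_h}$ over $L_h$. Its covariance at lag $t\in h\Z$ is therefore
\begin{equation}\label{rh}
r_h(t)=\tfrac12\E\big[v(t+L_h)+v(t-L_h')-v(t)-v(t+L_h-L_h')\big].
\end{equation}
In both examples below $m_h=\lim_n\E f(Z_n)$ exists, and $m_h\to\mu(f)$ as $h\to0$ by \eqref{main2}. It therefore suffices to expand $m_h$ in $h$.

\smallskip\noindent\emph{The case $H\ge1/2$.}
Take $d=m=1$, $V_0(y)=-y$, $V_1=1$ and $f(y)=y^2$. Then
\[
m_h=r_h(0)=\frac{h}{(1-h)(2-h)}\sum_{j\ge1}(jh)^{2H}(1-h)^j .
\]
Let $\lambda=-h^{-1}\log(1-h)=1+h/2+O(h^2)$. By the trapezoidal rule, $h$ times the sum equals $\Gamma(1+2H)\lambda^{-1-2H}+O(h^2)$. Hence
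\[
m_h=\tfrac12\Gamma(1+2H)\big(1+(1-H)h\big)+O(h^2).
\]

\smallskip\noindent\emph{The case $1/4<H<1/2$.}
Take $d=2$, $m=3$, $f(y)=y_2^2$ and
\[
V_0(y)=-y,\qquad V_1=(1,0),\qquad V_2=(0,\cos y_1),\qquad V_3=(0,\sin y_1).
\]
Hypothesis \ref{hyp} holds. The first coordinate $Z^1$ of the scheme follows the scalar recursion above. The second satisfies
\[
Z^2_{k+1}=(1-h)Z^2_k+\xi^2_k\,\Re U_k+\xi^3_k\,\Im U_k,\qquad U_k=e^{\mathrm iZ^1_k}\sum_{l=1}^q\frac{(\mathrm i\xi^1_k)^{l-1}}{l!}.
\]
Take $Z^1$ stationary, and put $\Gamma_h(j)=\Re\,\E[U_j\overline{U_0}]$. Let $\rho(j)=\frac12(v(j+1)+v(j-1)-2v(j))$. This sequence is summable, with $\sum_{j\in\Z}\rho(j)=0$. Since $B^2$ and $B^3$ are independent of $B^1$,
\begin{equation}\label{mh}
m_h=\frac{h^{2H-1}}{2-h}\sum_{j\in\Z}\rho(j)\Big[(1-h)^{|j|}\Gamma_h(j)-\Gamma_h(0)\Big].
\end{equation}

Replacing $L_h,L_h'$ in \eqref{rh} by standard exponential variables gives
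\[
r(t)=\tfrac14\int e^{-|s|}v(t+s)\,ds-\tfrac12v(t).
\]
The function $v$ is $2H$-H\"older, and $L_h$ can be coupled with an exponential variable at mean distance $O(h)$. So $r_h=r+O(h^{2H})$ uniformly. Put $\Lambda(t)=\exp(-|t|+r(t)-r(0))-1$. Then $|\Lambda'(t)|\le C|t|^{2H-1}$, and $\Lambda(t)\sim-v(t)/2$ as $t\to0$.

Write the bracket in \eqref{mh} as $\Lambda(jh)+h^{2H}e_h(j)$. We have
\[
U_k=e^{\mathrm i\bar Z_k}\big(1+O(|\xi^1_k|^2)\big),\qquad\bar Z_k=Z^1_k+\tfrac12\xi^1_k=\tfrac12(Z_k^1+Z_{k+1}^1)+\tfrac h2Z_k^1 .
\]
The Gaussian sequence $\bar Z$ has covariance $r(jh)+O(h^{2H})$ at lag $j$. Hence $e_h(j)$ is bounded uniformly in $h$ and $j$. For fixed $j$, scaling gives
\[
\frac{\Gamma_h(0)-\Gamma_h(j)}{h^{2H}}=\frac{\E|U_j-U_0|^2}{2h^{2H}}\longrightarrow\frac18\,\E\big(B^1_j+B^1_{j+1}-B^1_0-B^1_1\big)^2=\frac{v(j)}2+\frac{\rho(j)-1}4 .
\]
So $e_h(j)\to(1-\rho(j))/4$. By dominated convergence, $\sum_j\rho(j)e_h(j)\to-\frac14\sum_j\rho(j)^2$.

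For the remaining part of \eqref{mh}, write
\[
h^{2H-1}\sum_j\rho(j)\Lambda(jh)-\int\kappa\Lambda
=h^{4H-1}\sum_jh^{-2H}\Big[\rho(j)\Lambda(jh)-\int_{j-1/2}^{j+1/2}\kappa(s)\Lambda(sh)\,ds\Big].
\]
Since $\rho(j)=\kappa(j)+O(|j|^{2H-4})$, the $j$-th term of the last sum is at most $C(1+|j|)^{4H-3}$, which is summable. The sum therefore converges to
\[
-\frac12\sum_j\Big[\rho(j)v(j)-\int_{j-1/2}^{j+1/2}\kappa v\Big].
\]
Now $\kappa=v''/2$, and $2\rho$ is the second difference of $v$. Sum and integrate by parts on $[-M,M]$. The boundary terms at $\pm M$ differ by $O(M^{4H-2})$, and there is none at $0$ because $H>1/4$. The limit thus equals $-\Sigma/4$, where
\[
\Sigma=\sum_{j\in\Z}\Big[\int_j^{j+1}v'(s)^2\,ds-\big(v(j+1)-v(j)\big)^2\Big].
\]
By the Cauchy--Schwarz inequality, $\Sigma\ge0$. Altogether
\[
m_h=\frac12\int\kappa\Lambda-\frac18\Big(\Sigma+\sum_{j\in\Z}\rho(j)^2\Big)h^{4H-1}+o(h^{4H-1}).
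\]
The coefficient of $h^{4H-1}$ is non-zero, since $\rho(0)=1$. \qed

\section{Appendix: Proof of Propositions \ref{prop:flow} and \ref{prop:scheme}}

By Hypothesis \ref{hyp} and the linear growth of $V_0$, there is $\eps\in(0,1)$ such that
\begin{equation}\label{robust}
\langle\tilde y,AV_0(y)\rangle\le C-\tfrac12c_0|\tilde y|^2\qquad\text{whenever }|y-\tilde y|\le\eps\text{ and }|A-\mathrm{Id}|\le\eps .
\end{equation}
Using (R2), fix $\delta$ so small that $\|\bx\|_{p;[s,t]}\le\delta$ implies $\|\psi^{\pm1}_{s,t}-\id\|_{C^1_b}\le\eps$ and $|x_t-x_s|\le1$. Partition $J$ into $N$ pieces of $p$-variation at most $\delta$.

We use the following consequence of the chain rule. If each of several maps has derivatives of orders $1,\dots,j$ bounded by a number $K_i\ge1$, then the derivatives of these orders of their composition are bounded by $\prod_i(C_jK_i^j)$.

\subsection{The exact flow}
On one piece, \eqref{conj} and \eqref{robust} give
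\[
d|\tilde y_t|\le(C-c|\tilde y_t|)\,dt+C\,|db_t| .
\]
Passing between $y$ and $\tilde y$ changes the modulus by at most $1$. Iterating over the $N$ pieces proves (a). It also shows that the trajectory stays in the ball of radius $R=|y|+C(N+|b|)$.

On this ball, the derivatives of $\tilde V_0$ are bounded by $C_jR$, and those of $\tilde V_i$, $i\ge1$, by $C_j$. Treat $\lambda$ as an extra, constant coordinate. Apply Gronwall's lemma to the variational equations of \eqref{conj}, and to the equation for the inverse Jacobian. On a piece $J'$ this bounds the derivatives by
\[
C_j\exp\Big(C_j\Big(R|J'|+|b|_{J'}+\sum_i|b_i|_{J'}\Big)\Big),
\]
where $|\cdot|_{J'}$ is the variation on $J'$. Composing the $N$ pieces proves (b). \qed

\subsection{The scheme}
Call a step exceptional if its interior contains a point of the partition. There are fewer than $N$ exceptional steps. The other steps form at most $N$ runs, each contained in one piece.

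Consider a run that starts at time $s$. On each of its steps, $|\xi_l|\le1$ and $\psi_{t_l,t_{l+1}}=e^{\xi_l\cdot V}$. By Taylor's formula,
\[
\Psi(y,\xi_l+\lambda b_l)=\psi_{t_l,t_{l+1}}(y)+hV_0(y)+r_l(y,\lambda),\qquad\|r_l\|_{C^2_b}\le C\big(|\xi_l|^{q+1}+|b_l|\big),
\]
where the norm is taken over $y\in\R^d$ and $|\lambda|\le1$. Let $z_l$ be the iterates, and put $\tilde z_l=\psi_{s,t_l}^{-1}(z_l)$. Then
\begin{equation}\label{conjscheme}
\tilde z_{l+1}=\tilde z_l+A_l\big(hV_0(z_l)+r_l\big).
\end{equation}
Here $A_l$ is the average of $D\psi_{s,t_{l+1}}^{-1}$ over the segment from $\psi_{t_l,t_{l+1}}(z_l)$ to $z_{l+1}$, so $|A_l-\mathrm{Id}|\le\eps$. For small $h$, \eqref{robust} yields
\[
|\tilde z_{l+1}|\le(1-ch)|\tilde z_l|+C\big(h+|\xi_l|^{q+1}+|b_l|\big).
\]
To see this, expand $|\tilde z_l+hA_lV_0(z_l)|^2$ when $|\tilde z_l|$ is large, and use the triangle inequality otherwise. On an exceptional step, the definition of $\Psi$ gives directly
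\[
|z_{l+1}|\le(1-ch)|z_l|+C\big(1+|\xi_l|^{q+1}\big).
\]
Iterating these bounds proves (a). For $Q\le1$ it also shows that all iterates stay in the ball of radius $R=|y|+CN$.

Assume now that $Q\le1$. On this ball, the first and second derivatives in $(\tilde z_l,\lambda)$ of the increment in \eqref{conjscheme} are at most
\[
\eps_l=C\big(hR+|\xi_l|^{q+1}+|b_l|\big).
\]
By the discrete Gronwall lemma, the composition of the steps of one run has first and second derivatives at most $\exp(C\sum_l\eps_l)$, the sum being taken over that run. The exceptional steps and the changes of variables are $O(N)$ further maps, each with bounded first and second derivatives. The sum of all the $\eps_l$ is at most $CR$, so composing all these maps proves (b). \qed

\end{document}
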